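\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\HH}{\mathbb{H}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title{An undecidable problem for hyperbolic Coxeter five-dimensional polytopes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that no algorithm decides whether a Coxeter diagram occurs in the diagram of a finite-volume hyperbolic Coxeter $5$-polytope with dihedral angles $\pi/2$ and $\pi/4$. The same holds for quasi-arithmetic Coxeter $5$-polytopes with arbitrary angles.
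\end{abstract}

\maketitle

\section{Introduction}

A convex polyhedron of finite volume in $\HH^d$ is called a \emph{Coxeter polytope} if each of its dihedral angles has the form $\pi/m$. The reflections in its facets generate a lattice, and every lattice generated by reflections arises in this way. The angles are recorded in the Coxeter diagram, which determines the polytope when $d\ge3$.

The spherical and Euclidean analogues were listed by Coxeter \cite{Cox}. Hyperbolic Coxeter polygons go back to Poincar\'e, and Andreev \cite{And} characterized the three-dimensional polytopes combinatorially. In large dimensions there are none, by theorems of Vinberg \cite{Vin85} and Prokhorov \cite{Pro}. Their bounds have recently been lowered by Guo and Zheng \cite{GZ} and by Kolpakov \cite{Kol}.

In the dimensions between, the classification has advanced one facet at a time. Compact $d$-polytopes with at most $d+3$ facets were found by Lann\'er, Kaplinskaya, Esselmann and Tumarkin; see \cite{Tum}. The case of $d+4$ facets was settled by Felikson and Tumarkin \cite{FT} for $d\ge7$, by Ma and Zheng and by Burcroff for $d=4,5$ (see \cite{MZ,Bur}), and by Mcleod \cite{Mcl} for $d=6$. In particular, Ma and Zheng showed that there are $51$ compact $5$-polytopes with nine facets. The basic step in such work is to take a partial diagram and either complete it or prove that it cannot be completed. Since there are infinitely many polytopes in low dimensions \cite{All}, one would like a criterion for this step that needs no bound on the number of facets.

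We show that for polytopes of finite volume in dimension five no effective criterion exists, even with only two angles.

\begin{theorem}\label{thm:main}
Let $\mathcal C$ be one of the following classes of finite-volume hyperbolic Coxeter $5$-polytopes:
\begin{enumerate}
\item those whose dihedral angles are all $\pi/2$ or $\pi/4$;
\item for a fixed $M\ge4$, those with all dihedral angles at least $\pi/M$ and no subdiagram $A_3$, $B_3$ or $H_3$;
\item the quasi-arithmetic ones;
\item those defined over a fixed real number field.
\end{enumerate}
Then no algorithm decides whether a given Coxeter diagram is a subdiagram of the diagram of a polytope in $\mathcal C$.
\end{theorem}

The input is purely combinatorial: dotted edges carry no lengths. The theorem makes no claim about the class of compact polytopes. For the class of all Coxeter $5$-polytopes, the proof gives the same conclusion once they are known to be defined over one number field. Here we establish that property only for the classes (1) and (2).

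The proof is a reduction from Hilbert's tenth problem over number fields, which was recently shown to be unsolvable over $\QQ$ in \cite{OAI} and in general by Bhargava and Burungale \cite{BB}. The link is provided by two geometric results. A polyhedron can be completed in class (2) only if its Gram matrix lies in a fixed number field (Theorem \ref{thm:field}). In the other direction, every polyhedron with angles $\pi/2$ and $\pi/4$ and no partial cusps can be completed, provided its reflections are defined over $\ZZ[1/2]$ for one particular quadratic form (Theorem \ref{thm:complete}).

Several ideas are borrowed. The use of volume in Section \ref{sec:field} is modelled on Dunfield's birationality theorem for character varieties \cite{Dun}, and the use of a farthest facet goes back to Nikulin \cite{Nik}. The right-angled hulls in Section \ref{sec:paste} are those of Scott \cite{Sco}, and mixing pieces of commensurable arithmetic groups is in the spirit of Agol \cite{Ago}. Encoding equations by incidences and linkages goes back to von Staudt and Kempe; see \cite{KM}.

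Section \ref{sec:prel} collects the facts that we quote. Section \ref{sec:field} bounds the field of definition. Section \ref{sec:two} uses two small polytopes to attach a right-angled reflection group to each vertex of a $2$-adic building. These groups drive the completion procedure of Section \ref{sec:paste}. Section \ref{sec:wire} shows how a diagram can prescribe a distance, and Theorem \ref{thm:main} is proved in Section \ref{sec:results}.

\section{Preliminary}\label{sec:prel}

\subsection{Hyperbolic space, walls and balls}
We use the hyperboloid model of $\HH^d$ in $\EE^{d,1}$. A vector $e$ with $\ip ee>0$ defines a \emph{wall} $e^\perp$, a reflection $s_e$, the half-space $\{\ip xe\le0\}$, and the open \emph{ball}
\[B(e)=\{\xi\in\partial\HH^d:\ip\xi e>0\}.\]
A \emph{Coxeter polyhedron} is a locally finite intersection of half-spaces, with non-empty interior, whose dihedral angles have the form $\pi/m$. We reserve the word \emph{polytope} for finite volume. Faces include ideal vertices.

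Two facets with outward unit normals $e,e'$ are adjacent, parallel or divergent according as $\ip e{e'}$ is greater than, equal to or less than $-1$. Their balls then overlap, are tangent, or have disjoint closures. If they are adjacent at an angle $\theta$, the unit normal of their intersection inside $e^\perp$ is
\begin{equation}\label{eq:proj}
\bar e'=(e'+e\cos\theta)/\sin\theta .
\end{equation}

\subsection{Gram matrices and Coxeter diagrams}
The \emph{Gram matrix} $(g_{ij})$ of a Coxeter polyhedron is that of its outward unit normals. Its \emph{diagram} has one node for each facet. It records for each pair the label $m$ of the angle $\pi/m$, or parallelism (a bold edge), or divergence (a dotted edge). Subdiagrams are induced. The polyhedron is \emph{defined over} a field $K$ if all cyclic products $g_{i_1i_2}g_{i_2i_3}\cdots g_{i_ki_1}$ lie in $K$.

\begin{theorem}[see \cite{Vin85}]\label{thm:basic}
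\leavevmode
\begin{enumerate}
\item The off-diagonal Gram entries of a Coxeter polyhedron lie in $\{-\cos(\pi/m):m\ge2\}\cup(-\infty,-1]$. Conversely, finitely many half-spaces with such products and a common interior point bound a Coxeter polyhedron, and each contributes a facet.
\item Whether a Coxeter polyhedron in $\HH^d$ with finitely many facets has finite volume depends only on $d$ and on its diagram.
\item For $d\ge3$, a Coxeter polytope is determined up to isometry by its diagram (Mostow--Prasad rigidity). In particular its Gram entries are algebraic.
\end{enumerate}
\end{theorem}

\subsection{Volume rigidity and Hilbert's tenth problem}
Let $\Gamma<\mathrm{PSL}_2(\CC)$ be a torsion-free lattice. A representation $\rho:\Gamma\to\mathrm{PSL}_2(\CC)$ has a volume, which can be computed as follows. Triangulate $\HH^3/\Gamma$ with the cusps among the vertices. Map the lifted vertices $\rho$-equivariantly to $\partial\HH^3$, and add the signed volumes of the resulting ideal tetrahedra, one for each simplex of the quotient.

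\begin{theorem}[\cite{Dun,Fra}]\label{thm:vol}
We have $|\mathrm{Vol}(\rho)|\le\mathrm{Vol}(\HH^3/\Gamma)$. If $\mathrm{Vol}(\rho)=\mathrm{Vol}(\HH^3/\Gamma)$, then $\rho$ is conjugate in $\mathrm{PSL}_2(\CC)$ to the inclusion.
\end{theorem}

\begin{theorem}[\cite{BB}]\label{thm:BB}
Let $K\subset\RR$ be a number field. There is a polynomial with integer coefficients whose zeros over any subring of $K$ containing $1$ have exactly the integers as their first coordinates.
\end{theorem}

We also use Matiyasevich's theorem that solvability of polynomial equations over $\ZZ$ is undecidable, and Tarski's decision procedure for the real field.

\section{Fields of definition of Coxeter $5$-polytopes}\label{sec:field}

Fix $M$. Let $\mathcal P_M$ be the class of Coxeter polytopes, of any dimension at least two, with labels at most $M$ and no connected elliptic subdiagram of order three. By \eqref{eq:proj}, the dihedral angles of a facet of such a polytope equal the corresponding angles of the polytope. Thus $\mathcal P_M$ is closed under passing to faces of dimension at least two.

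\begin{theorem}\label{thm:field}
There is a number field containing the Gram entries of all $5$-polytopes in $\mathcal P_M$.
\end{theorem}

Let $K_0$ be generated by $i$ and by $\cos(\pi/m),\sin(\pi/m)$ for $m\le M$. An automorphism $\sigma\in\mathrm{Aut}(\CC/K_0)$ acts on $\EE^{d,1}\otimes\CC$ through orthonormal coordinates.

\begin{definition}
An element $g\in\mathrm{SO}_{d,1}(\CC)$ \emph{realizes $\sigma$} on a set of vectors if $ge=\sigma e$ for each of them. A polytope is \emph{stable} if some $g$ realizes $\sigma$ on all its unit normals.
\end{definition}

The existence of $g$ does not depend on the coordinates. If the vectors span at least a hyperplane, then $g$ is unique, because an orthogonal map fixing a hyperplane pointwise is the identity or a reflection.

Given a face $Y$, we can choose coordinates in which $Y$ spans a coordinate subspace and the normals of the facets containing $Y$ are defined over $K_0$. Hence, by \eqref{eq:proj}, $Y$ is stable exactly when some $g$ realizes $\sigma$ on the normals of the facets that contain $Y$ or meet it in a facet of $Y$. So faces of stable polytopes are stable. Conversely,
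\begin{equation}\label{eq:glue}
\text{if $d\ge4$ and all facets are stable, then the polytope is stable.}
\end{equation}
Indeed, the elements attached to two adjacent facets agree on their two normals and on the normals bounding their common ridge. These vectors span the space.

\subsection{Dimension three}
Call an edge of a $3$-polytope \emph{regular} if one element realizes $\sigma$ on the normals of all faces through its two endpoints.

\begin{lemma}\label{lem:three}
For each $C$ there is a number field $K_1\supset K_0$ with the following property. If $\sigma$ fixes $K_1$ and a $3$-polytope $X\in\mathcal P_M$ has at most $C$ irregular edges, then some $g\in\mathrm{SO}_{3,1}(\CC)$ satisfies $ge=\pm\sigma e$ for every unit normal $e$ of $X$.
\end{lemma}

\begin{proof}
Below, ``bounded'' means bounded in terms of $C$ and $M$.

\emph{Step 1: a triangulation.} Work in the Klein model. Let $V_0$ consist of the endpoints of the irregular edges and of four non-coplanar vertices. Triangulate the convex hull of $V_0$ without new vertices, and call these boundedly many simplices the \emph{core}. Add the other vertices of $X$ one at a time, joining each to the boundary triangles visible from it.

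Let $[v,w_1,w_2,w_3]$ be a simplex created when $v$ is added. The open half-space bounded by the plane $w_1w_2w_3$ and containing $v$ misses $V_0$. The vertices of $X$ in this half-space span a connected subgraph, and each $w_j$ is adjacent to one of them. All the edges involved are regular. The normals at a vertex span a hyperplane, so by uniqueness a single element realizes $\sigma$ at all four vertices of the simplex.

Extend the triangulation to $\HH^3$ by the reflection group $W$ of $X$. Let $\Gamma<\mathrm{PSL}_2(\CC)$ be the rotation subgroup of $W$. The projection $\mathrm{SO}_{3,1}(\CC)\to\mathrm{PSL}_2(\CC)$ is defined over $\QQ(i)$. So each vertex $v$ of a non-core simplex carries an element $g_v\in\mathrm{PSL}_2(\CC)$, with $g_{\gamma v}=\sigma(\gamma)g_v\gamma^{-1}$ for $\gamma\in\Gamma$. These elements agree on each non-core simplex.

\emph{Step 2: decorations.} For each vertex $v$ choose, $\Gamma$-equivariantly, an orbit $A_v\subset(\CC^2\setminus0)/\pm1$ of the stabilizer of $v$. For a cusp take vectors representing $v$, and for a finite vertex take a generic orbit. These sets have bounded size. Replace $a\in A_v$ by $a'=g_va$ where $g_v$ has been defined, and by $a'=\sigma a$ elsewhere. This gives a decoration equivariant for the representation $\gamma\mapsto\sigma(\gamma)$. By genericity, in both decorations the vectors at adjacent vertices are linearly independent.

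A choice of vectors $a_0,\dots,a_3$ at the vertices of a simplex gives an ideal tetrahedron. Its cross-ratio $z$ and the numbers $b_{jk}=\det(a_j,a_k)^2$ satisfy
\begin{equation}\label{eq:ptolemy}
z^2=\frac{b_{03}b_{12}}{b_{02}b_{13}},\qquad (1-z)^2=\frac{b_{01}b_{23}}{b_{02}b_{13}}.
\end{equation}
With the vertices suitably ordered, its signed volume is the Bloch--Wigner function $D(z)$. Average $D(z)$ over all choices of the $a_j$, and sum over the $\Gamma$-orbits of simplices. The four vertices of a simplex are inequivalent under $W$. So, for a torsion-free subgroup $\Gamma_0$ of finite index, this averages over all $\Gamma_0$-equivariant choices. For a decoration equivariant for $\sigma^k$, the result is therefore
\[V_k=\mathrm{Vol}(\sigma^k|_{\Gamma_0})/[\Gamma:\Gamma_0].\]

\emph{Step 3: the volume does not change.} Introduce a variable $z\ne0,1$ for each orbit of decorated core simplices, and a variable $b\ne0$ for each orbit of their decorated edges. Let $Z$ be the variety defined by \eqref{eq:ptolemy}. Let $\Lambda:Z\to\RR$ be the part of the above sum that comes from the core. Let $Y\subset Z\times Z$ consist of the pairs whose $b$-coordinates agree on every triangle separating a core simplex from a non-core simplex.

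Write $f\wedge h=\log|f|\,d\arg h-\log|h|\,d\arg f$, so that $dD(z)=z\wedge(1-z)$. Expanding \eqref{eq:ptolemy} gives the familiar identity (compare \cite{DZ})
\[4\,dD(z)=\psi_{012}-\psi_{013}+\psi_{023}-\psi_{123},\qquad
\psi_{jkl}=b_{jk}\wedge b_{jl}+b_{jl}\wedge b_{kl}+b_{kl}\wedge b_{jk}.\]
The form $\psi$ is alternating in its indices, so the triangles between two core simplices cancel in $d\Lambda$. Hence $\Lambda(x')-\Lambda(x)$ is constant on each irreducible component of $Y$. Only finitely many varieties $Y$ can occur. Let $K_1\supset K_0$ be a number field over which all their irreducible components are defined.

The two decorations give a point $(x,x')\in Y$, and they have the same cross-ratios outside the core. Applying $\sigma^k$ to both, we obtain
\[V_{k+1}-V_k=\Lambda(\sigma^kx')-\Lambda(\sigma^kx).\]
The points $(\sigma^kx,\sigma^kx')$ lie on one component of $Y$, so this difference does not depend on $k$. The sequence $V_k$ is bounded by Theorem \ref{thm:vol}. Therefore $V_1=V_0$.

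\emph{Step 4: conclusion.} By Theorem \ref{thm:vol}, $\sigma$ is a conjugation on $\Gamma_0$. Taking $\Gamma_0$ normal, we see that it is a conjugation on $\Gamma$. Now $\mathrm{PSO}_{3,1}(\CC)$ is a product of two copies of $\mathrm{PSL}_2(\CC)$, which are exchanged by any reflection of $W$. So $\sigma$ is a conjugation in the second factor as well. Thus some $g\in\mathrm{SO}_{3,1}(\CC)$ satisfies $\sigma(\gamma)=\pm g\gamma g^{-1}$ on $\Gamma$. For a reflection $s\in W$, the reflections $\sigma(s)$ and $gsg^{-1}$ induce the same automorphism of a Zariski dense subgroup of $\mathrm{PSO}_{3,1}(\CC)$. They agree up to sign, and comparing traces shows that they are equal.
\end{proof}

\subsection{Dimensions four and five}

\begin{lemma}\label{lem:four}
For each $C$ there is a number field $K_2\supset K_0$ with the following property. If $\sigma$ fixes $K_2$ and a $4$-polytope $Q\in\mathcal P_M$ has at most $C$ unstable facets, then $Q$ is stable.
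\end{lemma}

\begin{proof}
By Theorem \ref{thm:basic}(3), only finitely many $Q$ have at most $C$ facets, and they have algebraic coordinates. We put these coordinates in $K_2$. So we may assume that $Q$ has a stable facet.

We first bound the number of irregular edges of an unstable facet $\Phi$. Suppose that an edge of $\Phi$ lies on a stable facet of $Q$. Then it lies on a stable polygon $f\subset\Phi$, and one element realizes $\sigma$ on the normals of $f$ and of its neighbours in $\Phi$. This accounts for every face of $\Phi$ at an endpoint of the edge, unless that endpoint is ideal with rectangular link. In that case the four normals satisfy $e_1+e_1'=\kappa(e_2+e_2')$, where $\kappa$ is the ratio of the sides of the rectangle. It then suffices that $\sigma\kappa=\kappa$.

The same relation shows that $\sigma$ fixes this ratio in every stable facet. The link of an ideal vertex of $Q$ is a box or a triangular prism. Suppose that at most two of its faces come from unstable facets. In a box, $\kappa$ is the ratio of the opposite face, and also a quotient of the ratios of two adjacent faces. In a prism, it is a $K_0$-multiple of the ratio of either of the other rectangles. In both cases $\sigma\kappa=\kappa$. Only boundedly many edges and ideal vertices lie on three unstable facets. Hence $\Phi$ has boundedly many irregular edges.

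After enlarging $K_2$, Lemma \ref{lem:three} gives an element $g_\Phi$ for each facet $\Phi$. It realizes $\sigma$ on the normal of $\Phi$, and it realizes $\sigma$ up to a sign $\epsilon_\Phi(f)$ on the normal in $\Phi$ of each polygon $f$. It remains to remove the signs.

We may compose $g_\Phi$ with $-1$ on the four-dimensional span of $\Phi$. So for each polygon $f\subset\Phi$ we obtain $g_f\in\mathrm{SO}_{4,1}(\CC)$ that realizes $\sigma$ on the normals of both facets containing $f$. On the normal in $f$ of a side $f\cap f'$, it realizes $\sigma$ up to the sign
\[\eta=\epsilon_\Phi(f)\,\epsilon_\Phi(f').\]
The element $g_f$ is unique, because the diagram of $f$ is connected and $-1\notin\mathrm{SO}_3(\CC)$. Thus $\eta$ does not depend on $\Phi$. It is symmetric in $f$ and $f'$, so it depends only on the edge.

At a finite vertex of $Q$, any three of the four edges lie in a facet, and the product of their signs is $1$. Hence all four signs are $1$. At an ideal vertex, two edges of a common polygon have normals with product $-1$, so their signs agree. Therefore $\eta$ is constant on the edges of $Q$, and it equals $1$ on the stable facet. It follows that each $\epsilon_\Phi$ is constant, so every facet is stable. Now apply \eqref{eq:glue}.
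\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:field}]
Let $P\in\mathcal P_M$ be a $5$-polytope with an interior point $o$. Order its facets by decreasing $h(e)=-\ip oe$. Let $F$ be a facet with normal $e$, and let $o'$ be the projection of $o$ to its wall. If $e'$ is the normal of a later facet adjacent to $F$, then \eqref{eq:proj} gives
\[0\le-\ip{o'}{\bar e'}=\frac{h(e')+h(e)\cos\theta}{\sin\theta\sqrt{1+h(e)^2}}\le\frac2{\sin(\pi/M)}.\]
So the vectors $\bar e'$ lie in a compact set that depends, up to isometry, only on $M$. Their mutual products are non-positive. Hence their number is at most a constant $C=C(M)$.

Let $\sigma$ fix the field $K_2$ belonging to this $C$. If all earlier facets are stable, then $F$ has at most $C$ unstable facets, and it is stable by Lemma \ref{lem:four}. By induction and \eqref{eq:glue}, $P$ is stable. Thus every such $\sigma$ fixes the Gram entries of $P$, and they lie in $K_2$.
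\end{proof}

\section{Two $5$-polytopes with seven and eight facets}\label{sec:two}

From now on $\EE^{5,1}$ has coordinates $(x_1,\dots,x_5;x_0)$, basis vectors $\varepsilon_j$, and the form
\[q(x)=x_1^2+\dots+x_5^2-2x_0^2 .\]
Let $G$ be the subgroup of $\mathrm O(q,\ZZ[1/2])$ preserving $\HH^5$. A \emph{root} is a vector $r\in\ZZ[1/2]^6$ with $q(r)\in\{1,2\}$. The reflections of $G$ are exactly the reflections in roots.

Over $\QQ_2$, the group $\mathrm{Spin}(q)$ is quasi-split and splits over the ramified extension $\QQ_2(\sqrt2)$. We use the following description of its Bruhat--Tits building $X$, which has type $C\text{-}B_2$ in the tables of \cite{Tit}.
\begin{itemize}
\item $X$ is a locally finite CAT(0) triangle complex. Each edge lies in three triangles. Every bounded subgroup of $\mathrm O(q,\QQ_2)$ fixes a point, and point stabilizers are compact and open.
\item There are three types of vertices. Two types are \emph{special}: the link is the generalized quadrangle of order $(2,2)$, whose type-preserving automorphism group is $S_6$. For the third type the link is $K_{3,3}$, and this group is $S_3\times S_3$.
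\item $\mathrm{Spin}(q,\QQ_2)$ preserves types and is transitive on triangles, with pro-$2$ stabilizers.
\end{itemize}
The image of the spin group has index a power of $2$ in $\mathrm O(q,\QQ_2)$. So the pointwise stabilizer of a triangle in $\mathrm O(q,\QQ_2)$ is also pro-$2$. By strong approximation \cite{PR}, any two vertices of the same type are equivalent under $G$. The stabilizer of a vertex in $G$ is commensurable with $G\cap\mathrm O(q,\ZZ)$, hence discrete.

\begin{proposition}\label{prop:N}
The reflections of $G$ preserve types. For each vertex $v$ of $X$, the reflections of $G$ that fix the star of $v$ pointwise generate a group $N_v$ whose chamber is a right-angled polytope of finite volume.
\end{proposition}

\begin{table}[h]
\begin{tabular}{cll}
\toprule
 & $T_i$ & $R_i$\\
\midrule
$P_1$ & $\varepsilon_2-\varepsilon_1,\ \varepsilon_3-\varepsilon_2,\ \varepsilon_4-\varepsilon_3,$ & $-\varepsilon_5,\ (2,0,0,0,0;1)$\\
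 & $\varepsilon_5-\varepsilon_4,\ (1,1,1,1,0;1)$ & \\
\midrule
$P_2$ & $\varepsilon_3-\varepsilon_2,\ \varepsilon_4-\varepsilon_3,\ -\varepsilon_4,$ & $-\varepsilon_5,\ (2,0,0,0,0;1),$\\
 & $\frac12(-1,1,1,1,0;0)$ & $(0,0,0,0,2;1),\ (1,1,0,0,1;1)$\\
\bottomrule
\end{tabular}
\medskip
\caption{The normals $T_i\cup R_i$ of $P_i$. The set $T_1$ has type $A_5$, and $T_2$ has type $F_4$.}\label{tab}
\end{table}

\begin{proof}
\emph{Step 1: the polytopes.} Table \ref{tab} defines Coxeter polyhedra $P_1,P_2$ with reflection groups $W_1,W_2$. The first is due to Vinberg \cite{Vin72}. Both have finite volume, as we check in the chart $x_0=1$. On $P_1$ we have $1\ge x_1\ge\dots\ge x_5\ge0$ and $x_1+\dots+x_4\le2$. So $x_4\le\frac12$, and
\[\textstyle\sum x_j^2\le x_1+x_2+x_3+2x_4^2\le2 .\]
On $P_2$ we have $x_2\ge x_3\ge x_4\ge0$, $x_2+x_3+x_4\le x_1\le1$ and $0\le x_5\le1$. So
\[\textstyle\sum x_j^2\le x_1(x_1+x_2)+x_5^2\le x_1+x_2+x_5\le2 .\]

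Two walls of $R_i$ are orthogonal or disjoint. A wall of $R_i$ meets a wall of $T_i$, if at all, at $\pi/2$ or $\pi/4$. Hence $W(T_i)P_i$ is a right-angled polytope. It is the chamber of the normal closure $N_i$ of the reflections in $R_i$.

\emph{Step 2: the fixed vertices.} All numbers $2\ip r{r'}/q(r')$ for normals of $P_i$ are integers. So $W_i$ preserves a lattice and fixes a point $v_i\in X$. Both $A_5$ and $F_4$ contain $A_2\times A_2$, so $W_i$ contains $(\ZZ/3)^2$. This group cannot fix an edge, so $v_i$ is a vertex. Since $W_1$ has elements of order $5$, the vertex $v_1$ is special, and therefore $W_1$ preserves types. It contains reflections in roots of both norms. By Witt's theorem all reflections of $G$ preserve types.

The map
\[\phi(x)=(x_1+x_2,\ x_1-x_2,\ x_3+x_4,\ x_3-x_4,\ 2x_5+2x_0;\ x_5+2x_0)\]
multiplies $q$ by $2$ and normalizes $G$. Put $v_3=\phi v_1$, which is again special. A Sylow $3$-subgroup of the stabilizer of $v_i$ is $(\ZZ/3)^2$, generated by rotations in two canonical planes. On each plane $q$ is a multiple of $x^2-xy+y^2$, so its non-zero values have $2$-adic valuations of one parity. The parities are (odd, odd) for $v_1$, (odd, even) for $v_2$, and (even, even) for $v_3$. Hence these three vertices have different types, and $v_2$ has link $K_{3,3}$. It now suffices to prove that $N_{v_i}=N_i$ for $i=1,2$.

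\emph{Step 3: the action on the link.} The kernel of this action is pro-$2$. So $W(T_1)$ maps isomorphically onto $S_6$. In $W(T_2)$, the two standard subgroups of type $A_2$ embed in $S_3\times S_3$. Their images commute, since this group has no element of order $4$, and so they generate it.

A reflection $s$ in a root of $R_i$ commutes with all reflections in $T_i$ except possibly one, $s'$. Computing centralizers in $S_6$ and $S_3\times S_3$ leaves two possibilities. Either $s$ acts trivially on the link, or $(ss')^4=1$ and $s$ acts as a generator joined to $s'$ by the label $3$. The second is contradictory. Thus $N_i$ acts trivially, while no reflection of $W_i$ outside $N_i$ does.

\emph{Step 4: there are no further reflections.} Suppose that $s_r$ fixes $v_i$. Taking traces shows that $4\ip r{r'}^2/q(r)q(r')\in\ZZ$ for every root $r'$ of $W_i$. Use $r'=\varepsilon_j$ and $r'=\varepsilon_j\pm\varepsilon_k$ for $1\le j<k\le4$, and $r'=\varepsilon_4$. Then $r_1,\dots,r_4$ are all integers, or $q(r)=1$ and they all lie in $\ZZ+\frac12$. Hence $r_5^2-2r_0^2\in\ZZ$, which forces $r_5,r_0\in\ZZ$. For $i=1$, symmetry shows that $r$ is integral. For $i=2$ and $q(r)=2$, the last root of $T_2$ shows that $r_1+\dots+r_4$ is even.

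Run Vinberg's algorithm \cite{Vin72} on these roots from the point $(0,\dots,0;1)$. The roots with $r_0=0$ form $B_5$ for $i=1$ and $F_4\times A_1$ for $i=2$. The dominant roots with $r_0=1$ and $q(r)=2$ are those in Table \ref{tab}. For $i=2$, the next candidates are $(1,1,0,0,1;1)$, which is accepted, and $(\frac32,\frac12,\frac12,\frac12,0;1)$, which has positive product with $(2,0,0,0,0;1)$. The algorithm has now produced $P_i$, and it stops because the volume is finite. So $s_r\in W_i$.
\end{proof}

\section{Ball-pasting algorithm for completing a Coxeter polyhedron}\label{sec:paste}

A \emph{system} is a finite set $J$ of roots that are the outward normals of a Coxeter polyhedron with angles $\pi/2$ and $\pi/4$. Put
\[\partial J=\partial\HH^5\setminus\bigcup_{r\in J}B(r),\]
and let $\Omega(J)$ be the compact set of non-isolated points of $\partial J$. The polyhedron has finite volume exactly when $\Omega(J)=\emptyset$.

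Call $\xi\in\partial\HH^5$ \emph{singular} if the reflections in the walls of $J$ through $\xi$ generate an infinite group. Such a point is given by the null vector of a connected parabolic subdiagram, which is a positive combination of its roots. So there are finitely many singular points, and each is an ideal point of every Coxeter polyhedron having those roots as normals. We call $J$ \emph{admissible} if every singular point is isolated in $\partial J$. This is the meaning of ``no partial cusps''.

\begin{theorem}\label{thm:complete}
Every admissible system is contained in a system of finite volume. The balls of the added roots can be taken arbitrarily small.
\end{theorem}

We first explain how to close a cusp.

\begin{lemma}\label{lem:cusp}
Let $\xi$ be a singular point of a system $J$. Let $Q$ be a Coxeter polyhedron with angles $\pi/2$ and $\pi/4$ whose normals are roots. Suppose that $\xi$ is an ideal vertex of $Q$ with compact link, and that the roots of $J$ through $\xi$ are normals of $Q$. Then $\xi$ can be made isolated by adding to $J$ roots with arbitrarily small balls, without creating singular points. Each added root passes through $\xi$ and is equivalent, under the reflection group of $Q$, to a normal of $Q$ not in $J$.
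\end{lemma}

\begin{proof}
Send $\xi$ to $\infty$ in the upper half-space model. The link is a compact Euclidean Coxeter polytope. Move each side missing from $J$ far outwards by a translation in its reflection group. The angles are unchanged, and the sides still bound a compact set. The new balls are small and avoid every closed ball of $J$ not containing $\xi$. A parabolic subdiagram containing a new root therefore consists of walls through $\xi$.
\end{proof}

The next lemma is one step of the algorithm.

\begin{lemma}\label{lem:cover}
Let $J$ be admissible, $A\subset\Omega(J)$ compact, and $v$ a vertex of $X$. Suppose that the reflection in every wall of $J$ meeting $A$ fixes $v$. Then for every neighbourhood $U$ of $A$ there is an admissible $J'\supset J$ with $\Omega(J')\cap A=\emptyset$. The added roots belong to $N_v$, and their closed balls lie in $U$ and can be taken arbitrarily small.
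\end{lemma}

\begin{proof}
Let $J_0\subset J$ consist of the roots whose walls meet $A$. Let $Q_0$ be its polyhedron and $W_0$ its reflection group. Shrink $U$ so that $\overline U$ avoids the singular points of $J$ and the closed balls of $J\setminus J_0$.

Take a large closed ball $L\subset\HH^5$. Let $C$ be the intersection of all half-spaces that contain $W_0L$ and are bounded by mirrors of $N_v$. It is a convex union of chambers of $N_v$, so it is right-angled. It is $W_0$-invariant, because $W_0$ normalizes $N_v$. If a wall $H$ of $C$ meets a wall of $Q_0$, then $H$ and its mirror image are both walls of $C$. They are therefore equal or orthogonal. Hence $Q=Q_0\cap C$ is a Coxeter polyhedron with angles $\pi/2$ and $\pi/4$, possibly with infinitely many facets. For large $L$, all roots of $J_0$ are normals of $Q$. Its other balls are as small as we wish, and those whose closures meet $A$ have closures in $U$.

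We claim that $Q$ has finitely many ideal points in $\overline U$, each an ideal vertex with compact link. Put $E=\overline U\cap\partial J_0$. The walls of $J_0$ through a point of $E$ generate a finite group, so finitely many copies of $Q_0$ fill a neighbourhood of that point. Thus the closure of $W_0L$ avoids the compact set $E$. By repeatedly doubling a chamber of $N_v$ along a facet nearest to a fixed interior point, we get a right-angled polytope $P'$ all of whose balls are very small. Those of its half-spaces whose closed balls meet $E$ then contain $W_0L$. So $Q\subset P'$ near $E$. Since $P'$ has finite volume and $Q$ is a union of chambers of the lattice $\langle W_0,N_v\rangle$, the claim follows.

Apart from these ideal vertices, $A$ is covered by the open balls of the new facets of $Q$. At an ideal vertex, the balls of the facets through it cover a punctured neighbourhood. By compactness there is a finite set $S$ of new normals, with closed balls meeting $A$, such that $\Omega(J\cup S)\cap A=\emptyset$. Here $J\cup S$ is a system, since the balls of $S$ avoid those of $J\setminus J_0$. Every new singular point lies in $U$ and is an ideal vertex of $Q$. Close these points by Lemma \ref{lem:cusp}.
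\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:complete}]
Fix a vertex $o\in X$. For $\xi\in\Omega(J)$, the walls of $J$ through $\xi$ generate a finite group. Its fixed set in $X$ is a non-empty convex subcomplex. Let $x_J(\xi)$ be the point of this subcomplex nearest to $o$. Each ball about $o$ contains only finitely many points that can arise in this way, since each is the nearest point of some simplex.

Among the points $x_J(\xi)$ choose one, $x$, at maximal distance $\rho$ from $o$. Put $A=\{\xi\in\Omega(J):x_J(\xi)=x\}$. At a limit of points of $A$ the group can only grow, so its fixed set can only shrink. By maximality of $\rho$ its nearest point is still $x$. Thus $A$ is compact.

Let $v$ be a vertex of the smallest simplex containing $x$. A reflection fixing $x$ preserves types, so it fixes $v$. Apply Lemma \ref{lem:cover}, with $U$ so small that every wall of $J$ meeting $U$ meets $A$.

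Let $\xi\in\Omega(J')$, so that $\xi\in\Omega(J)\setminus A$. If $\xi$ lies on no new wall, then $x_{J'}(\xi)=x_J(\xi)\ne x$. Otherwise $\xi\in U$, and the old reflections at $\xi$ fix $x$. They also fix $x_J(\xi)\ne x$, which is then strictly nearer to $o$. So they fix the segment from $x$ to $x_J(\xi)$. An initial part of this segment lies in the star of $v$, and the new reflections fix it too. Hence $d(o,x_{J'}(\xi))<\rho$.

The step therefore removes $x$ from the set of values of $x_J$, and it adds only points nearer to $o$. After finitely many steps no values remain, that is, $\Omega$ is empty.
\end{proof}

\section{Distance constraints imposed by Coxeter diagrams}\label{sec:wire}

The \emph{star} of a facet is the set consisting of its normal and the normals of all adjacent facets.

\begin{definition}
Let $e,f$ be roots of norm $1$ whose closed balls are disjoint. A \emph{wire} for $(e,f)$ is an admissible system containing the stars of facets $F_1,\dots,F_k$ of some system of finite volume. We require that consecutive facets $F_j$ be adjacent, that $e$ lie in the star of $F_1$, and that $f$ lie in the star of $F_k$.
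\end{definition}

Admissibility and finiteness of volume are decidable, so the wires for a given pair can be enumerated.

\begin{lemma}\label{lem:wire}
\leavevmode
\begin{enumerate}
\item Suppose that an open set $U\subset\partial\HH^5$ contains an arc in $\partial\{e,f\}$ joining the two boundary spheres. Then there is a wire for $(e,f)$ whose other closed balls lie in $U$ and are arbitrarily small.
\item If the diagram of a wire is a subdiagram of the diagram of any Coxeter $5$-polytope, then the unit normals corresponding to $e$ and $f$ have product $\ip ef$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Complete $\{e,f\}$ with very small balls by Theorem \ref{thm:complete}. Move the arc slightly off the finitely many ideal vertices. It is then covered by new open balls, and a chain of overlapping ones gives $F_1,\dots,F_k$. Take the union of their stars and close its singular points by Lemma \ref{lem:cusp}.

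(2) In the given polytope, consider the wall corresponding to $F_j$. The walls corresponding to the rest of the star cut out a polyhedron in it. By \eqref{eq:proj}, each Gram entry of this polyhedron is either determined by the labels of the star, or comes from a dotted edge and is less than $-1$. So it is a Coxeter polyhedron with the same diagram as $F_j$. By Theorem \ref{thm:basic}(2) and (3), it is congruent to $F_j$. Hence the star has the same Gram matrix as in the wire. Consecutive stars share a spanning set of normals, so one isometry matches all the stars.
\end{proof}

\section{Encoding and Results}\label{sec:results}

\begin{theorem}\label{thm:red}
Fix a number field $K\subset\RR$. From a polynomial $F$ with integer coefficients one can compute finitely many Coxeter diagrams with the following properties.
\begin{enumerate}
\item If $F$ has an integer zero, then one of them is a subdiagram of the diagram of a system of finite volume.
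\item If one of them is a subdiagram of the diagram of a Coxeter $5$-polytope defined over $K$, then $F$ has an integer zero.
\end{enumerate}
\end{theorem}

\subsection{From equations to incidences}
Apply Theorem \ref{thm:BB} to each variable of $F$, and add the squares of the resulting equations. This gives $F_1\in\ZZ[y_1,\dots,y_k]$ that has an integer zero if $F$ has one, and has no zero in $K$ otherwise. Let $F_1^h$ be its homogenization, and fix a prime $\ell$ with $\sqrt\ell\notin K$. Following a device of R.~Robinson, consider
\begin{equation}\label{eq:bounded}
F_1^h(y_0,\dots,y_k)=0,\qquad y_0^2+\ell w_0^2=1,\qquad \sum_{j=1}^ky_j^2+\sum_{j=1}^4w_j^2=1 .
\end{equation}
A solution in $K$ has $y_0\ne0$, so it gives a zero of $F_1$ in $K$. Conversely, let $(n_j)$ be an integer zero of $F_1$. Choose a solution of $\mu^2-\ell\nu^2=1$ with $\mu$ odd and large. Put $y_0=1/\mu$, $w_0=\nu/\mu$ and $y_j=n_j/\mu$, and use the four-square theorem for the other $w_j$. This solution lies in $\ZZ_{(2)}\cap[-1,1]$, where $\ZZ_{(2)}$ is the ring of rationals with odd denominator.

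With auxiliary unknowns, break \eqref{eq:bounded} into equations $z=0$, $z=1$, $z_1+z_2=z_3$ and $z_1z_2=z_3$. We express these by finitely many \emph{objects}, namely points $(x,y)$ and lines $x=u+my$. The permitted conditions are incidences, and rational affine equations in the two coordinates of a single object.

An unknown $z$ is represented by the point $(z,0)$. The lines through $(x,y)$ with $m=0,-1,1$ meet the axis $y=0$ at $x$, $x+y$, $x-y$. This expresses the relation $z'+z''=2z$, and using it twice gives addition. For multiplication, the line with $u=0$ through $(z_1,1)$ has $m=z_1$. It contains a point with $x=z_3$ and $x+y=z_3+z_2$ exactly when $z_3=z_1z_2$.

We obtain an incidence problem $\mathcal I$ and a computable number $R$ with two properties. If $\mathcal I$ has a solution in $K$, then $F$ has an integer zero. If $F$ has an integer zero, then $\mathcal I$ has a solution with coordinates in $\frac12\ZZ_{(2)}\cap[-R,R]$.

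\subsection{From incidences to roots}
The vectors
\[t=(1,1,0,0,0;2),\qquad a=\varepsilon_4,\qquad b=\varepsilon_5,\]
\[f_1=(2,2,1,0,0;1),\qquad f_2=(1,-5,6,0,0;-1),\qquad f_3=(9,-5,-6,0,0;1)\]
are pairwise orthogonal, with norms $-6,1,1,7,60,140$. Let $\Pi$ be the span of the $f_j$. Represent a point and a line by
\[p(x,y)=f_1+448xf_2+8yf_3,\qquad l(u,m)=-3840uf_1+f_2-24mf_3 .\]
Then $\ip pl=26880(x-u-my)$, so incidence becomes orthogonality. An affine condition on an object becomes orthogonality to a rational vector $w\in\Pi$. For a point $O$, let $Y_O$ be spanned by $t$, $b$ and its vectors $w$. For a line, use $a$ in place of $b$.

Give the objects pairwise disjoint closed intervals $I_O\subset(0,1)$ with distinct rational endpoints. A \emph{state} consists of a real solution of $\mathcal I$ in $[-R,R]$ and a number $c_O\in I_O$ for each object. The states form a compact semialgebraic set $\mathcal X$.

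Fix a state. For a point $O$, let $v_O$ be the unit vector that is a positive combination of $a$ and $p$ and has $\ip{v_O}a=c_O$. Let $g_O$ be the rotation of the plane spanned by $a,p$ that takes $a$ to $v_O$. For a line use $b$ and $l$. The rotation $g_O$ fixes $Y_O$ pointwise.

\begin{lemma}\label{lem:pell}
If $F$ has an integer zero, then some state has all $g_O\in G$.
\end{lemma}

\begin{proof}
Take a solution of $\mathcal I$ in $\frac12\ZZ_{(2)}\cap[-R,R]$. Then $q(p)\equiv q(l)/4\equiv7\pmod8$, so $-q(p)$ and $-q(l)$ are squares in $\QQ_2$. Rescale $p$ to an integer vector of norm $n$. The prime $2$ splits in $\QQ(\sqrt{-n})$. So this field has an element of norm one and infinite order that is a unit away from $2$. Some power $\lambda+\lambda'\sqrt{-n}$ has $\lambda'\in\ZZ[1/2]$ and $\lambda-1\in n\ZZ[1/2]$. The corresponding rotation
\[z\mapsto z+(\lambda-1)\Big(\ip zaa+\frac{\ip zp}np\Big)+\lambda'\big(\ip zap-\ip zpa\big)\]
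lies in $G$. Its powers are dense among the rotations of this plane, so one of them serves as $g_O$. Lines are treated in the same way.
\end{proof}

Identify $\partial\HH^5$ with the unit sphere of $t^\perp$. Let $\alpha,\beta$ be positive integers with $\alpha^2-6\beta^2=1$. For a unit vector $v\in t^\perp$ put $\hat v=\alpha v+\beta t$. Then $q(\hat v)=1$, and $B(\hat v)$ is a cap centred at $v$ whose radius tends to zero as $\alpha$ grows. The degenerate positions of the objects form the compact set
\[Z=\{v\in\Pi\oplus\RR a:\ q(v)=1,\ \ip v{f_1}=0\}\ \cup\ \{v\in\Pi\oplus\RR b:\ q(v)=1,\ \ip v{f_2}=0\}.\]
In every state the vectors $v_O$ are distinct, lie outside $Z$, and have non-negative products with $a$ and $b$. Fix $\alpha$ so large that, in every state, the closed balls of the $\hat v_O$ are pairwise disjoint and avoid $Z$, $\{\ip va\le-\frac12\}$ and $\{\ip vb\le-\frac12\}$.

Next choose a finite set of \emph{ground roots} of norm $1$. Their closed balls are to be small, pairwise disjoint, and disjoint from those of the $\hat v_O$ in every state. We also require:
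\begin{enumerate}
\item[(G1)] the ground roots span $\EE^{5,1}$, and each $Y_O$ is spanned by the ground roots in it;
\item[(G2)] for each $v\in Z$, the ball $B(\hat v)$ contains the ball of a ground root.
\end{enumerate}
Such a set exists. Start with $\pm\alpha'a+\beta't$ and $\pm\alpha'b+\beta't$, for a much larger solution of the Pell equation. The integral isometries supported on the span of $t,b,w$ form a lattice in $\mathrm O(2,1)$. So the orbit of $b$ contains roots with arbitrarily small balls near any point of the corresponding circle. We choose one near a point $v\ne-b$ with $\ip vb<-\frac12$, and do the same with $a$ for the lines. Finally, the orbit of $b$ under $W_1$ contains arbitrarily small balls near every point of the sphere. Finitely many of them near $Z$ give (G2) and a spanning set.

All these conditions are decidable, so $\alpha$ and the ground roots can be found by a search.

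\subsection{From roots to diagrams}
The following pairs are called \emph{bars}:
\begin{itemize}
\item any two ground roots;
\item $\hat v_O$ and a ground root $r\in Y_O$;
\item $\hat v_O$ and $\hat v_{O'}$, for a point $O$ and a line $O'$ required to be incident.
\end{itemize}
Each bar is the image of a \emph{model pair} of roots, which does not depend on the state. A bar of the first kind is its own model. One of the second kind is the image of $(\hat a,r)$ or $(\hat b,r)$ under $g_O$. One of the third kind is the image of $(\hat a,\hat b)$ under $g_Og_{O'}$, because these two rotations act in orthogonal planes.

Choose a wire for the model pair of each bar. Given a state, move each wire by the isometry just described. We say that the choice \emph{fits} the state if all the resulting vectors have negative product with $t$, and any two that do not belong to a common wire define divergent walls. This is an open semialgebraic condition on the state. When it holds, the vectors bound a Coxeter polyhedron whose diagram depends only on the chosen wires.

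Every state is fitted by some choice. Indeed, the sphere has dimension four, so the two balls of each bar can be joined by pairwise disjoint arcs avoiding all the other balls. Apply Lemma \ref{lem:wire}(1) to the pullbacks of disjoint neighbourhoods of these arcs. By compactness, finitely many choices suffice for all of $\mathcal X$. We find them by enumerating choices until Tarski's procedure confirms that $\mathcal X$ is covered. Their diagrams are the output.

\begin{proof}[Proof of Theorem \ref{thm:red}]
(1) Take the state of Lemma \ref{lem:pell} and a choice that fits it. All the resulting vectors are roots, so they form a system. A parabolic subdiagram has no dotted edge, so it lies in a single wire. Hence the system is admissible, and Theorem \ref{thm:complete} completes it.

(2) Suppose that one of the diagrams occurs in a polytope defined over $K$. By Lemma \ref{lem:wire}(2), the unit normals corresponding to each bar have the same product as its model pair. After an isometry, the normals corresponding to the ground roots are the ground roots themselves. Let $e_O$ be the normal corresponding to an object $O$.

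For ground roots $r$ and $r'\in Y_O$, the cyclic product $\ip{e_O}r\ip r{r'}\ip{r'}{e_O}$ lies in $K$. Its last two factors are non-zero rational numbers. By (G1), $e_O$ has coordinates in $K$.

Let $O$ be a point. The bars and (G1) show that $e_O-\hat a$ is orthogonal to $Y_O$. Hence $e_O=\hat v$ for a unit vector $v\in\Pi\oplus\RR a$ orthogonal to the vectors $w$ of $O$. If $v$ lay in $Z$, then by (G2) $e_O$ would have positive product with a ground root. This contradicts Theorem \ref{thm:basic}(1). So the $\Pi$-component of $v$ is a non-zero multiple of some $p(x,y)$ with $x,y\in K$. Likewise each line gives some $l(u,m)$ with $u,m\in K$.

The bars of the third kind say that $\ip pl=0$ for every required incidence. Thus $\mathcal I$ has a solution in $K$, and $F$ has an integer zero.
\end{proof}

\subsection{Results}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The polytope of a system of finite volume belongs to all four classes. The members of classes (1), (2) and (4) are defined over a single real number field $K$, by Theorem \ref{thm:field} or by assumption.

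For class (3) take $K=\QQ$. In a quasi-arithmetic polytope, each non-identity embedding of the field of cyclic products makes the Gram matrix positive semidefinite \cite{Vin85}. If the polytope contains one of our diagrams, it has a rational Gram entry less than $-1$. So no such embedding exists, and the polytope is defined over $\QQ$.

In every case, Theorem \ref{thm:red} shows that $F$ has an integer zero if and only if one of finitely many computable diagrams occurs in a member of $\mathcal C$. An algorithm for the latter question would contradict Matiyasevich's theorem.
\end{proof}

For each $n$, Theorem \ref{thm:basic} and Tarski's procedure let us list the Coxeter $5$-polytopes with angles $\pi/2$ and $\pi/4$ and at most $n$ facets. This gives a final consequence.

\begin{corollary}
Consider the diagrams with at most $k$ nodes that occur in some Coxeter $5$-polytope with angles $\pi/2$ and $\pi/4$. Let $n(k)$ be the least number such that each of them occurs in such a polytope with at most $n(k)$ facets. Then $n(k)$ is not bounded above by any computable function.
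\end{corollary}

\end{document}
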